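\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HI}{\mathbb{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
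\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Fr}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Generic vanishing of $\lambda$-invariants]{On the generic vanishing of the $\lambda$-invariants in Kato's main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11F33, 11F80 (Secondary)}
\keywords{Iwasawa invariants, Kato's zeta elements, level raising, pseudo-nullity}

\begin{abstract}
Kim, Lee and Ponsinet showed that, when $\mu=0$, congruences preserve the difference between the $\lambda$-invariants of the two sides of Kato's main conjecture. We separate the two terms. For almost every prime $q$ at which the residual Frobenius is not scalar, we prove that the second Iwasawa cohomology of \emph{every} $q$-new family, ordinary or not, is pseudo-null. Its $\lambda$-invariant therefore vanishes for all but finitely many ordinary $q$-new forms, and for a Zariski generic $q$-new form of arbitrary reduction type. For these forms the main conjecture says that the zeta element generates the first Iwasawa cohomology. Unconditional applications to elliptic curves are given.
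\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $p\geq5$ be a prime. Kato's main conjecture \cite{Kat} compares two Iwasawa modules attached to a newform: the quotient $\HI^1/\bz$ of the first Iwasawa cohomology by the zeta element, and the second Iwasawa cohomology $\HI^2$. For Selmer groups and $p$-adic $L$-functions of ordinary forms, Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} expressed each $\lambda$-invariant through the residual representation and Euler factors. Kim--Lee--Ponsinet \cite[Theorems 2.1 and 2.3]{KLP} brought this idea to Kato's formulation and proved the following.
\begin{quote}
Suppose that the residual image contains $\mathrm{SL}_2(\mathbb{F}_p)$. Consider the congruent newforms of level prime to $p$ and of a fixed weight $2\le k\le p-1$ (any fixed weight in the ordinary $p$-distinguished case). If $\mu(\HI^1/\bz)=0$ for one of them, then both $\mu$-invariants vanish for all of them, and $\lambda(\HI^1/\bz)-\lambda(\HI^2)$ is constant.
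\end{quote}
They point out that finite submodules prevent their method from showing how either $\lambda$-invariant varies. The closest other results known to us are these.
\begin{itemize}
\item Nakamura \cite{Nak} extends the propagation of the main conjecture to all weights and levels, under conditions at $p$.
\item Fouquet--Wan \cite{FW} and Castella--Liu--Wan \cite{CLW} prove the main conjecture, so that the constant is zero, for large classes of forms.
\item For $p$-adic Lie extensions, Jha \cite{Jha} propagates pseudo-nullity of dual fine Selmer groups along a Hida family, provided that it is known for one member.
\end{itemize}
None of them computes either term of the difference. We prove the following.
\begin{quote}
Assume $\mu=0$ and add a \emph{single} prime $q$ to the level. For almost every $q$ with non-scalar residual Frobenius, $\lambda(\HI^2)=0$ generically on every $q$-new family, whatever the residual representation and the Euler factors may be.
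\end{quote}
All weights and all levels at $p$ are allowed, and no form with $\lambda=0$ is needed as input. In particular, there is no formula of Greenberg--Vatsal type for $\HI^2$.

We use the fact, emphasized in \cite{EPW}, that a new family crosses an old one. A zero of the characteristic ideal of $\HI^2$ that persists on the new family satisfies a system of equations at the crossing. By global reciprocity, the coefficients of this system are governed by $\Fr_q$ in a Heisenberg extension that does not depend on $q$. We show that the system has no solution for almost every Frobenius element. At a self-dual zero one equation may become redundant, and a second order equation has to replace it. The control of deformations by Frobenius conditions goes back to Ramakrishna \cite{Ram}. The link between cup products and Heisenberg extensions is familiar from Massey products (see \cite{Sha}), and our filtrations are those of derived heights \cite{BD,Nek}.

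The article is arranged in the following way.
\begin{enumerate}
\item In \S\ref{sec:main} we state the main theorem and give applications.
\item In \S\ref{sec:selmer} we collect facts on Selmer complexes and on the primes $\ell\ne p$.
\item In \S\ref{sec:old} we attach a Heisenberg extension to each old family.
\item In \S\ref{sec:new} we derive the equations at a crossing.
\item In \S\ref{sec:end} we show that they are almost never solvable.
\end{enumerate}

\begin{notation}
We write $G_S$ for the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$, and $G_v\supseteq I_v$ for decomposition and inertia groups. Frobenius elements are arithmetic, $\epsilon$ is the cyclotomic character, and $\omega$ is the Teichm\"uller character. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty$, with generator $\gamma$. The image of $\sigma$ in $\Gamma$ is $\gamma^{\kappa(\sigma)}$. The ring $\cO$ of integers of a finite extension of $\Q_p$ is enlarged when convenient, and $\Lambda=\cO[[\Gamma]]$.
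\end{notation}

\subsection{Galois representations}
For a newform $f$ of weight at least two, let $T_f$ be a stable lattice in its cohomological Galois representation. Fix a modular residual representation $\rb$ and an integer $i$. The following is always in force.
\begin{assu}\label{assu}
The group $\mathrm{SL}_2(\mathbb{F}_p)$ is contained in the image of $\rb$.
\end{assu}
We treat two settings simultaneously.
\begin{itemize}
\item[(ord)] The restriction $\rb|_{G_p}$ has distinct Jordan--H\"older factors and a chosen unramified stable line $\rb^+$. Here $S(\rb)$ is the set, assumed non-empty, of ordinary newforms lifting $(\rb,\rb^+)$, and $n=2$.
\item[(gen)] We have $p\ge7$ and $\Hom_{G_p}(\rb,\rb(1))=0$; the second condition holds if $\rb|_{G_p}$ is irreducible. Here $S(\rb)$ is the set of all newforms lifting $\rb$, and $n=3$.
\end{itemize}
Let $S$ be a finite set of primes containing $p$ and the ramified primes of $\rb$. Let $R_S$ be the universal ring for deformations of $\rb\otimes\omega^i$ to $G_S$ whose determinant is trivial on $1+p\Z_p\subseteq G_S^{\mathrm{ab}}=\prod_{\ell\in S}\Z_\ell^\times$. In (ord) we also require a $G_p$-stable line lifting $\rb^+\otimes\omega^i$. The universal determinant has finite order, and $R_S$ is topologically generated by traces of Frobenius elements.

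Every deformation has exactly one twist by a character of $\Gamma$ that satisfies the condition on the determinant. Hence $R_S$ is isomorphic to the ordinary deformation ring in (ord), and $R_S[[\Gamma]]$ is the unrestricted deformation ring in (gen). Each $f\in S(\rb)$ unramified outside $S$ gives a point of $\Spec R_S$.

\begin{thm}\label{thm:RT}
The ring $R_S$ is reduced, $\cO$-flat and equidimensional of dimension $n$. The points given by newforms that are potentially crystalline at $p$ are Zariski dense.
\end{thm}
\begin{proof}
In (ord), $R_S$ is Hida's Hecke algebra by \cite{Wil,TW,Dia}; see \cite[\S\S1.1, 2]{EPW}. For (gen) see \cite[Corollary 6.3.5, Theorem 6.3.6]{All}, which builds on \cite{GM,Boc}.
\end{proof}

A \textbf{family of level $S$} is a quotient of $R_S$ by a minimal prime. It is \textbf{$q$-new} if $I_q$ acts unipotently and non-trivially on its Galois representation.

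\subsection{Iwasawa cohomologies and zeta elements}
Let $\HI^a(f,i)$ be Kato's Iwasawa cohomology of $j_*(T_f\otimes\omega^i)$ over $\Q_\infty$. The Tate twists used in \cite{KLP} only change the index $i$ and twist the action of $\Gamma$. The $\Lambda$-module $\HI^2(f,i)$ is torsion, while $\HI^1(f,i)$ is free of rank one and contains the zeta element $\bz(f,i)$ (see \cite[\S12]{Kat} and \cite[\S1]{KLP}). The \textbf{main conjecture for $(f,i)$} asserts that $\HI^1(f,i)/\bz(f,i)$ and $\HI^2(f,i)$ have the same characteristic ideal.

Let $\BB$ be a finite local $R_S$-algebra and $T$ its Galois representation. Put $\fg=\mathrm{ad}^0T$ and $\bT=T\mathbin{\widehat\otimes}\Lambda$, with the tautological action on $\Lambda$. Define $\HI^2(\BB)$ by the exact sequence
\begin{equation}\label{eq:H2}
0\to\HI^2(\BB)\to\HH^2(G_S,\bT)\to\bigoplus_{\ell\in S\setminus\{p\}}\HH^2(G_\ell,\bT)\to0 .
\end{equation}
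Surjectivity follows from Poitou--Tate duality, as $\rb$ is irreducible. The kernel does not change when $S$ is enlarged. At the point of a newform $f$ it is $\HI^2(f,i)$, up to twisting and inverting the action of $\Gamma$ \cite[Proposition 5.1]{KLP}.

\section{Main results and applications}\label{sec:main}
\subsection{The statement of the main theorem}
For a finite set of primes $\Sigma\ni p$ and a prime $q\notin\Sigma$, let $S(\rb,\Sigma,q)$ be the set of $g\in S(\rb)$ of level $Mq$, with $M$ supported on $\Sigma$, whose nebentypus is unramified at $q$. The weight is arbitrary.

\begin{thm}\label{thm:main}
In either setting, assume that $\mu(\HI^2(f_0,i))=0$ for one $f_0\in S(\rb)$. Let $\Sigma$ be a finite set containing $p$ and the primes dividing the level of $f_0$. There is a set of primes $\mathcal{E}\supseteq\Sigma$ of density zero such that the following holds whenever $q\notin\mathcal{E}$ and $\rb(\Fr_q)$ is not scalar.
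\begin{enumerate}
\item For every $q$-new family $\J$ of level $\Sigma\cup\{q\}$, the module $\HI^2(\J)$ is finitely generated and torsion over $\J$. In particular it is pseudo-null over $\J[[\Gamma]]$.
\item In \textup{(ord)}, all but finitely many $g\in S(\rb,\Sigma,q)$ satisfy
\begin{equation}\label{eq:van}
\mu(\HI^2(g,i))=\lambda(\HI^2(g,i))=0 .
\end{equation}
\item In \textup{(gen)}, \eqref{eq:van} holds for all $g\in S(\rb,\Sigma,q)$ outside a nowhere dense closed subset of $\Spec R_{\Sigma\cup\{q\}}$. These forms are Zariski dense in every $q$-new family.
\item If $g$ satisfies \eqref{eq:van}, then the difference studied in \cite{KLP} equals $\lambda(\HI^1(g,i)/\bz(g,i))$, and the main conjecture for $(g,i)$ holds if and only if $\bz(g,i)$ is a basis of $\HI^1(g,i)$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (1) is proved in \S\ref{sec:end}. On any family of level $\Sigma\cup\{q\}$, the eigenvalues of $I_q$ are roots of unity, so they are constant in characteristic zero. Thus each family through a form in $S(\rb,\Sigma,q)$ is $q$-new. Conversely, a newform on a $q$-new family lies in $S(\rb,\Sigma,q)$ unless it is on the proper closed subset where $I_q$ acts trivially.

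Choose $0\ne a\in\J$ killing $\HI^2(\J)$. The last two terms of \eqref{eq:H2} commute with base change and become isomorphic after inverting $a$. So $\HI^2(g,i)[1/p]=0$ if $g$ lies on $\J$ and $a(g)\neq0$. By Lemma \ref{lem:control}, $\HI^2(g,i)$ is finitely generated over $\Z_p$, so it is finite. This gives (3). In (ord), $\J/a$ has finitely many $\overline{\Q}_p$-points, each coming from at most one ordinary newform. This gives (2), and (4) is immediate.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Our hypothesis on $\mu$ follows from that of \cite{KLP}. It is necessary for \eqref{eq:van}.
\item No condition is imposed on the Euler factor at $q$, on root numbers, or on self-duality. New families exist for a set of allowed primes $q$ of positive density (Remark \ref{rem:exist}).
\item In the spirit of Conjecture B of Coates--Sujatha \cite{CS}, one would like (1) for all families of all levels. We do not prove this, and we do not prove $\mu=0$. The exceptional forms are not located. So (2) says nothing about the finitely many forms of one prescribed weight and level.
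\end{enumerate}
\end{rem}

\subsection{Applications to elliptic curves}
Wherever the main conjecture is known, for instance by \cite{Nak,FW,CLW}, statement (4) shows that the zeta element is generically a basis. The following consequence needs no hypothesis on $\mu$.

\begin{cor}
Let $f_0$ be the newform of an elliptic curve $E/\Q$ of conductor $N$ without complex multiplication. Let $i=1$, and let $\Sigma$ be the set of primes dividing $Np$. For all but finitely many $p$, Theorem \ref{thm:main} applies, in \textup{(ord)} if $p$ is ordinary and in \textup{(gen)} if not. For $q$ as in that theorem we have the following.
\begin{enumerate}
\item If $p$ is ordinary, then $\lambda(\HI^1(g,1)/\bz(g,1))=\lambda(\HI^2(g,1))=0$ for all but finitely many $g\in S(\rb,\Sigma,q)$ of level prime to $p$.
\item Suppose that $E(\Q)$ has rank at least two and $p\nmid\#E(\mathbb{F}_q)$. Then all local terms in \eqref{eq:H2} vanish and $\lambda(\HI^2(f_0,1))>0$. Nevertheless $\HI^2(g,1)$ is finite and non-zero for the forms $g$ given by Theorem \ref{thm:main}(2) or (3).
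\end{enumerate}
\end{cor}
\begin{proof}
The lattice $T_{f_0}\otimes\omega$ is a twist of $T_pE$ by a character of $\Gamma$. For large $p$, Assumption \ref{assu} is Serre's theorem, and the hypothesis on $\mu$ is a theorem of Geng--Zhai \cite[Theorem 1.3]{GZ}.

For large ordinary $p$, the algebraic and analytic $\mu$-invariants of $E$ vanish, and the main conjecture with $p$-adic $L$-function holds by \cite{BCS}; see \cite[\S1, Proposition 2.4]{GZ}. By \cite[Corollary 1]{EPW} that conjecture holds for all $g\in S(\rb)$. In level prime to $p$ it implies Kato's conjecture up to powers of $p$ \cite[\S17.13]{Kat}. This gives (1).

For (2), we have $E(\Q_\ell)[p]=0$ for all $\ell\mid Nq$ once $p$ is large, so the local terms vanish. The global Euler characteristic formula gives $\lambda(\HI^2(f_0,1))\geq\operatorname{rank}E(\Q)-1$. Finally, the middle term of \eqref{eq:H2} has the same reduction for $g$ as for $f_0$, so it is non-zero.
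\end{proof}

Statement (2) rules out a Greenberg--Vatsal formula for $\HI^2$, and it exhibits the finite submodules anticipated in \cite{KLP}. From now on we keep the hypotheses of Theorem \ref{thm:main}, and $S\supseteq\Sigma$.

\section{Selmer complexes and the primes away from $p$}\label{sec:selmer}
\subsection{Selmer complexes}
Our Galois modules are localizations of finitely generated continuous modules over complete Noetherian local rings with finite residue field. Their cochains are the localized continuous cochains.

Let $M^+\subseteq M$ be $G_p$-stable. A $k$-cochain of the Selmer complex $C(M,M^+)$ is a tuple $(a,a_v,m_v)_{v\in S}$ with
\begin{gather*}
a\in C^k(G_S,M),\qquad m_v\in C^{k-1}(G_v,M),\\
a_p\in C^k(G_p,M^+),\qquad a_\ell\in C^k(G_\ell/I_\ell,M^{I_\ell})\quad(\ell\ne p).
\end{gather*}
Its value at an element of $G_S$ means the value of $a$. The differential and the associative cup product are
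\begin{align*}
d(a,a_v,m_v)&=(da,\ da_v,\ a-a_v-dm_v),\\
(a,a_v,m_v)\cup(a',a'_v,m'_v)&=(a\cup a',\ a_v\cup a'_v,\ m_v\cup a'+(-1)^ka_v\cup m'_v).
\end{align*}
Put $C(M)=C(M,M)$ and $C_c(M)=C(M,0)$. If $A$ has trivial action, there is a trace $\HH^3(C_c(A(1)))\simeq A$ sending $(0,0,m_v)$ to $\sum_v\mathrm{inv}_v(m_v)$. We write $\langle\ ,\ \rangle$ for the trace of a cup product.

We use two facts from \cite[Chapter 6, \S7.6]{Nek}. The product is graded commutative on cohomology. If $M$ is finite-dimensional over a field of characteristic zero, then $\langle\ ,\ \rangle$ is a perfect pairing between $\HH^k(C(M,M^+))$ and $\HH^{3-k}(C(M^*(1),(M^+)^\perp))$. The same duality follows for free modules over a Gorenstein Artinian algebra over such a field.

\begin{lem}\label{lem:control}
Let $\BB$ be a finite local $R_S$-algebra.
\begin{enumerate}
\item The modules in \eqref{eq:H2} are finitely generated over $\BB$. If $\BB$ is a domain, the formation of $\HI^2(\BB)$ commutes with base change over a dense open subset of $\Spec\BB$.
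\item We have $\HH^1(C(\bT))=\HH^1(G_S,\bT)$, $\HH^2(C(\bT))=\HI^2(\BB)$ and $\HH^3(C(\bT))=0$. For a distinguished polynomial $F\in\BB[[\Gamma]]$, we have $\HH^2(C(\bT/F))=\HI^2(\BB)/F$.
\end{enumerate}
\end{lem}
\begin{proof}
The local terms are finitely generated because primes are finitely decomposed in $\Q_\infty$. The sequence \eqref{eq:H2} for $f_0$ then shows that the middle term is finite for $\rb\otimes\omega^i$. Now (1) follows from Nakayama's lemma and generic freeness of the local terms.

Since $\HH^1(I_\ell,M)=M_{I_\ell}(-1)$, the cone of $C(M)\to C(G_S,M)$ is the sum of the complexes $C(G_\ell/I_\ell,M_{I_\ell}(-1))[-1]$. Frobenius has no invariants on $\bT_{I_\ell}(-1)$, because it has infinite order in $\Gamma$. This gives the first part of (2). The sequence $0\to\bT\xrightarrow{F}\bT\to\bT/F\to0$ splits on each $I_\ell$, which gives the second.
\end{proof}

\subsection{Local cohomologies}
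\begin{lem}\label{lem:local}
Let $\ell\neq p$.
\begin{enumerate}
\item Over a family, $\HH^2(G_\ell,\fg)$ and the coinvariants of $T$ under $G_{\Q_p(\mu_{p^\infty})}$ are torsion.
\item Let $\cA$ be a localization of some $\BB$ as above that is a discrete valuation ring of residue characteristic zero. If $\HH^2(G_\ell,\fg\otimes\cA)=0$, then $\HH^1(I_\ell,T\otimes\cA)$ is torsion-free. The same holds for all twists of $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Both modules in (1) commute with base change. So it suffices to consider, after inverting $p$, one potentially crystalline newform, say of weight $k$. The first module vanishes since its local component at $\ell$ is generic. If the second did not, the representation would potentially have a quotient $\epsilon^{-a}$ with $a\in\{0,k-1\}$. The crystalline Frobenius of this quotient has weight $2a\neq k-1$, which is impossible.

In (2), an open subgroup of $I_\ell$ acts through the exponential of a nilpotent operator $N$. The coinvariants of $I_\ell$ form a direct summand of $\operatorname{coker}N$. This cokernel is free if $N=0$ or if $N$ has non-zero reduction. In the remaining case inertia acts on the special fibre through a finite group, and the leading term of $N$ is a non-zero invariant in the special fibre of $\fg(-1)$. Then $\HH^2(G_\ell,\fg\otimes\cA)=(\fg(-1)\otimes\cA)_{G_\ell}\ne0$.
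\end{proof}

\section{The old side}\label{sec:old}
Fix a family of level $\Sigma$. Replace it by a finite extension domain $\I$, with fraction field $K$, that contains the eigenvalues of $\gamma$ on $\HI^2(\I)\otimes K$. The corresponding characters $\chi:\Gamma\to\I^\times$ are its \textbf{roots}.

We make finitely many constructions over $K$, all independent of $q$, and spread them out over $\I'=\I[1/\Delta]$. The element $0\neq\Delta\in p\I$ will be enlarged finitely many times. From the start we require that $\I'$ is regular and \'etale over $R_\Sigma$. We also require that over $\I'$ the modules in \eqref{eq:H2} are free, those of Lemma \ref{lem:local}(1) vanish for $\ell\in\Sigma$, and $\chi(\gamma)-\chi'(\gamma)$ is a unit for distinct roots.

\subsection{Coordinates on the family}\label{ss:coord}
Let $\Omega$ be the module of continuous differentials of $R_\Sigma$ over $\cO$. Choose a finite set $P$ of primes outside $\Sigma$ such that the $d\tr(\Fr_w)$, $w\in P$, form a basis of $\Omega\otimes\I'$. Since the determinant is constant, each $\Fr_w$ has non-zero discriminant, which we invert. Put $S=\Sigma\cup P$.

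Let $\fg^+$ be $\fg$ in (gen), and the stabilizer of the stable line in (ord). Over $K$, the space $\HH^1(C(\fg,\fg^+))$ injects into $\Hom(\Omega,K)$, and therefore into $\bigoplus_{w\in P}\HH^1(G_w,\fg)$. By duality we obtain the following.
\begin{equation}\label{eq:prim}
\parbox{0.85\textwidth}{Every $2$-cocycle of $C(\fg^*(1),(\fg^+)^\perp)$ over $K$ is cohomologous to one whose only non-zero components are the $m_w$ with $w\in P$.}
\end{equation}

\subsection{The structure at a root}
Fix a root $\chi$ and put $V=T\otimes\chi$ and $W=V^*(1)$. With $\gamma'=\gamma/\chi(\gamma)$ and $X=(\gamma'-\gamma'^{-1})/2$ we have $\I[[\Gamma]]=\I[[X]]$. We write $V_t$ for the specialization of $\bT$ at $X=t$, and $W_t=V_t^*(1)$. Thus $V_X=\bT$ and $V_0=V$.

Write the $X$-primary part of $\HI^2(\I)\otimes K$ as $\bigoplus_{j=1}^sK[X]/X^{e_j}$, with generators represented by $2$-cocycles $\xi_j$ of $C(V_X)$. Put
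\[
\cH=\HH^1(C(V))\otimes K,\qquad \cY=\HH^1(C_c(W))\otimes K .
\]
By Lemma \ref{lem:control}, duality and the Euler characteristic formula, $\dim\cY=s$ and $\dim\cH=s+1$. Both spaces inject into the cohomology of $G_S$; for $\cY$ this uses Lemma \ref{lem:local}(1). Over $K$ choose
\begin{itemize}
\item $1$-cochains $h_0,\dots,h_s$ of $C(V_X)$ with $dh_0=0$ and $dh_j=X^{e_j}\xi_j$, whose reductions modulo $X$ form a basis of $\cH$;
\item $1$-cocycles $y_r$ of $C_c(W_X/X^{e_r})$, for $1\le r\le s$, with $\langle y_r,\xi_j\rangle=1$ if $r=j$ and $0$ otherwise.
\end{itemize}
The $h_j$ exist by the long exact sequence for multiplication by $X$. The $y_r$ exist by duality, and they reduce to a basis of $\cY$. We set $e_0=\infty$ and $X^{e_0}=0$.

For $e\ge1$ let $\cH_e$ and $\cY_e$ be spanned by the basis vectors with $e_j\ge e$ and $e_r\geq e$. Put $s_e=\dim\cY_e$, so that $\dim\cH_e=s_e+1$. The same long exact sequences show that $\cH_e$ consists of the classes that lift modulo $X^e$. Define a bilinear form $\beta_e$ on $\cY\times\cH$ by $\beta_e(y_r,h_j)=1$ if $r=j$ and $e_j=e$, and by $0$ otherwise.

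\subsection{Self-dual roots}
Call $\chi$ \textbf{self-dual} if $\det V=\epsilon$. By Assumption \ref{assu}, this is equivalent to $V\simeq W$ over $K$. Then $\chi$ takes values in $\Z_p^\times$, and we identify $W_t=V_{-t}$. Forgetting supports gives an injection $\jmath:\cY\to\cH$ with $\jmath\cY_e\subseteq\cH_e$. Changing the $h_j$ by coboundaries, we may assume that $\jmath$ respects our representing cocycles modulo $X$.

\begin{defn}
An integer $e\ge1$ is \textbf{degenerate} if $\chi$ is self-dual and $\beta_e(y,\jmath y)=0$ for all $y\in\cY_e$.
\end{defn}

Up to sign, $\beta_1(y,\jmath y')$ is the trace of $\kappa\cup y\cup y'$. The pairing on $V$ is alternating, so this form is symmetric. It describes the connecting map of
\[
0\to C(V)\xrightarrow{X}C(V_X/X^2,\,XV_X/X^2)\to C_c(V)\to0 .
\]
Hence, if $1$ is degenerate, each $y_r$ modulo $X$ lifts to a cocycle $\widehat y_r$ of the middle complex. We pair $V_X/X^2$ with itself by taking the coefficient of $X$ in $\det(v(X),v'(-X))$.

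\subsection{The Heisenberg extension}
Both $V$ and $W$ are twists of $T$, and their pairing is the determinant. Through the action of $\fg$ it induces a product $W\times V\to\fg^*(1)$. This identifies $\fg^*(1)$ with a twist of $\mathrm{Sym}^2T$. A linear form $\phi$ on $T$ defines a nilpotent $N_\phi\in\fg$ by $\det(N_\phi w,v)=\phi(w)\phi(v)$. Pairing with $N_\phi$ is the form $\phi^2$ on $\mathrm{Sym}^2T$.

A \textbf{primitive} of a pair of $1$-cocycles $(y,h)$ is a $1$-cochain $\Theta$ of $C(\fg^*(1),(\fg^+)^\perp)$ such that $y\cup h-d\Theta$ has only components $m_w$, $w\in P$. Applying \eqref{eq:prim} to each coefficient, choose primitives $\Theta_{rj}$ of $(y_r,h_j)$ modulo $X^{\min(e_r,e_j)}$. If $1$ is degenerate, also choose primitives $\widehat\Theta_{rj}$ of $(\widehat y_r,\widehat y_j)$. We extend the notation bilinearly.

In the self-dual case a direct computation gives
\[
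y\cup\jmath y=-\tfrac12\,d(a^2,a_v^2,m_v^2)\qquad\text{for a $1$-cocycle }y=(a,a_v,m_v),
\]
where squares are taken pointwise. So we may and do assume that $\Theta_{y,\jmath y}(\sigma)\equiv-\frac12y(\sigma)^2$ modulo $X$.

Let $\sigma\in G_S$ with $\epsilon(\sigma)\neq-1$, and let $\phi$ be a linear form on a specialization of $T$. Let $\bD(\sigma,\phi)$ be the tuple consisting of
\[
\kappa(\sigma),\qquad\alpha=\tr(\sigma|W)/(1+\epsilon(\sigma)),
\]
and of the coefficients in $X$ of all
\[
\phi y_r(\sigma),\quad\phi h_j(\sigma),\quad\phi\widehat y_r(\sigma),\quad\phi^2\Theta_{rj}(\sigma),\quad\phi^2\widehat\Theta_{rj}(\sigma).
\]
The constant terms of $\phi y_r(\sigma)$ and $\phi h_j(\sigma)$ define linear forms $y\mapsto\phi(y)$ and $h\mapsto\phi(h)$. Those of $\phi^2\Theta_{rj}(\sigma)$ define a bilinear form $B$ on $\cY\times\cH$. Let $\cM$ be the affine space of all such triples of forms, subject in the self-dual case to
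\begin{equation}\label{eq:sd}
\phi(\jmath y)=\phi(y),\qquad B(y,\jmath y)=-\tfrac12\phi(y)^2 .
\end{equation}
For degenerate $e$ define a quadratic form $Q_e$ on $\cY_e$. If $e\geq2$, then $Q_e(y)$ is the coefficient of $X$ in $\phi^2\Theta_{y,\jmath y}(\sigma)$. If $e=1$, it is $\phi^2\widehat\Theta_{y,y}(\sigma)$. Let $\bD'$ be obtained from $\bD$ by deleting all entries that come from primitives, except $B$.

Let $L$ be the field cut out by $T$ and $\epsilon$, and let $G_L\subseteq G_S$ be the subgroup fixing $L$.

\begin{lem}\label{lem:kummer}
After enlarging $\Delta$, the following holds at every geometric point of $\Spec\I'$, for all $\sigma$ as above and all $\phi\ne0$. The map $\nu\mapsto\bD(\nu\sigma,\phi)$ on $G_L$ is the composite of a homomorphism with Zariski dense image in a connected unipotent group $U$ and a morphism on $U$. The image of $U$ projects onto $\cM$. For degenerate $e$, one can change $Q_e$ arbitrarily within this image while keeping $\bD'$ fixed.
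\end{lem}
\begin{proof}
If $\Theta$ is a primitive of $(y,h)$ and $\nu\in G_L$, then
\[
y(\nu\sigma)=y(\nu)+y(\sigma),\qquad\Theta(\nu\sigma)=\Theta(\nu)+\Theta(\sigma)-y(\nu)h(\sigma),
\]
and likewise for $h$. So our cochains define a homomorphism from $G_L$ to a two-step unipotent group. Let $U$ be the Zariski closure of its image. We are in characteristic zero, so $U$ is connected, and a subgroup of a vector space is Zariski dense in its span. Thus it suffices to compute the spans of the values of the cocycles on $G_L$ and of the primitives on commutators. We do this over $K$; the results spread out.

The group $\mathrm{SL}_2(\mathbb{F}_p)$ is perfect. So $G_{\Q(\mu_{p^\infty})}$ acts absolutely irreducibly and contains an element reducing to $-1$. A limit of $p$-power powers of this element acts on $T$ by $-1$ and is central in $\mathrm{Gal}(L/\Q)$. Consequently
\begin{equation}\label{eq:sah}
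\parbox{0.85\textwidth}{restriction to $G_L$ is injective on $\HH^1(G_S,-)$ for every specialization of $\bT$ or of $\bT^*(1)$.}
\end{equation}
Put $\mathcal{G}=G_L^{\mathrm{ab}}\otimes_\Z K$. By \eqref{eq:sah} and semisimplicity, the evaluation map
\[
\mathcal{G}\to\Hom(\cY,W\otimes K)\oplus\Hom(\cH,V\otimes K)
\]
is onto if $\chi$ is not self-dual. Its second component is always onto. So the linear forms can be prescribed, subject to \eqref{eq:sd} in the self-dual case.

Next, $\Theta([\nu,\nu'])=y(\nu')h(\nu)-y(\nu)h(\nu')$. The span of these values contains the same expression for all $\nu,\nu'\in\mathcal{G}$. If $\chi$ is not self-dual, we obtain modulo $X$ all $\fg^*(1)$-valued bilinear forms on $\cY\times\cH$. If $\chi$ is self-dual, take $h(\nu)=l(h)v$ and $h(\nu')=l'(h)v$, with $l,l'\in\cH^*$ and $v\in V$. We obtain the restrictions of all alternating forms on $\cH$, that is, all forms vanishing on the pairs $(y,\jmath y)$. Hence $U$ maps onto $\cM$.

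Finally let $\chi$ be self-dual. Choose $\sigma_1$ with $\kappa(\sigma_1)=1$, and $a\in K[G_{\Q(\mu_{p^\infty})}]$ acting on $V$ as $\sigma_1^{-1}$. Then $a\sigma_1-1$ acts as $X$ on $V_X/X^2$ and as $-X$ on $W_X/X^2$. Take $\nu=(a\sigma_1-1)\nu'$. The commutator expression contributes $0$ to $B$, and it contributes $\pm2\,\phi(y(\nu'))^2$ to $Q_e(y)$, for $e=1$ as well as for $e\ge2$. Squares of linear forms span all quadratic forms.
\end{proof}

\section{The new side}\label{sec:new}
Let $q$ be a prime outside $\Sigma$ and outside the sets $P$ of all old families. Let $\sigma$ be a Frobenius element at $q$, and let $\tau\in I_q$ generate the quotient $\Z_p(1)$. We normalize $\tau$ so that
\begin{equation}\label{eq:inv}
\mathrm{inv}_q(c\cup c')=\langle c(\tau),c'(\sigma)\rangle
\end{equation}
for $1$-cocycles of $G_q$ with values in unramified modules, when $c'$ is unramified.

\subsection{A reciprocity law}
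Let $C^q(M,M^+,M_q)$ be the Selmer complex for $S\cup\{q\}$ in which $a_q$ is a cochain of $G_q$ with values in a submodule $M_q$. Let $y$ be a $1$-cocycle of $C(M,M^+)$, and let $m\in M$ be such that $y-dm$ is $M_q$-valued on $G_q$. Adding the components $(y-dm,m)$ gives a cocycle $y^m$ of $C^q$. Components at $q$ that are inflated from $G_q/I_q$ do not affect traces, since this group has cohomological dimension one.

\begin{lem}\label{lem:rec}
Let $y,h$ be $1$-cocycles with primitive $\Theta$, for modules $M,M'$ paired as in \S\ref{sec:old}. Suppose that their local conditions at $p$ and $q$ are $\fg$-stable and orthogonal. Let $c$ be a $1$-cocycle of $C^q(\fg,\fg^+,\fg)$ that is a coboundary on $G_w$ for all $w\in P$. Then
\[
\langle c\cup y^m,h^{m'}\rangle=\big\langle c(\tau),\ \big(\Theta-m\cup h+(y-dm)\cup m'\big)(\sigma)\big\rangle .
\]
\end{lem}
\begin{proof}
Give $\Theta$ zero components at $q$. The cocycle $y^m\cup h^{m'}-d\Theta$ has only components $m_v$ with $v\in P\cup\{q\}$. The one at $q$ is $m\cup h-(y-dm)\cup m'-\Theta$. Multiply by $c$ on the left and take the trace. The primes in $P$ contribute nothing, and \eqref{eq:inv} gives the term at $q$.
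\end{proof}

\subsection{The equations at a crossing}
For an old family $\I$ and any $\sigma\in G_S$ put
\[
\delta(\sigma)=\epsilon(\sigma)\tr(\sigma|T)^2-(1+\epsilon(\sigma))^2\det(\sigma|T).
\]
Let $\phi_{\sigma,1},\phi_{\sigma,2}$ be the rows of the matrix of $(1+\epsilon(\sigma))\sigma-\epsilon(\sigma)\tr(\sigma|T)$ on $T$. Consider a point of characteristic zero where $\delta(\sigma)=0$, and suppose $\epsilon(\sigma)\neq\pm1$. There $\sigma$ has distinct eigenvalues $\epsilon(\sigma)\alpha_0$ and $\alpha_0$. The two rows span the annihilator of the eigenline for $\epsilon(\sigma)\alpha_0$.

Choose finitely many cocycles $\mathbf h$ generating $\HH^1(G_S,\bT)$. Let $\mathfrak a(\sigma)\subseteq\I[[\Gamma]]$ be the ideal generated by $\delta(\sigma)$, by $\det(\sigma-1|\bT)$, and by all $\phi_{\sigma,k}\mathbf h(\sigma)$.

For a root $\chi$ and an integer $e$ with $s_e>0$, consider the following system in unknowns $0\ne y\in\cY_e$ and scalars $b,\theta$:
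\begin{align}
&\phi(y)=(\alpha-1)b,\quad\text{and $\alpha=\pm1$ if $\chi$ is self-dual};\label{S1}\\
&\theta\beta_e(y,h)+B(y,h)-b\phi(h)=0\quad\text{for all }h\in\cH_e;\label{S2}\\
&Q_e(y)=\Psi_e(y,b,\theta,\bD')\quad\text{if $e$ is degenerate and }\theta\ne0.\label{S3}
\end{align}
Here $\Psi_e$ is a quadratic form in $(y,b)$ with coefficients in $\I'[\theta^{\pm1},\bD']$. It is independent of $q$ and is produced in the proof below. Nothing else about it will be used.

\begin{prop}\label{prop:cross}
Let $\sigma$ be a Frobenius element at $q$ with $\rb(\sigma)$ not scalar. Suppose that $\HI^2(\J)$ is not torsion for some $q$-new family $\J$ of level $\Sigma\cup\{q\}$. Then there are an old family $\I$ and a prime $\fP\ni\delta(\sigma)$ of $\I[[\Gamma]]$ with the following properties.
\begin{enumerate}
\item The ring $\I[[\Gamma]]/\fP$ is finite over $\I$ and has dimension $n-1$.
\item Take a $\overline{\Q}_p$-point of this ring at which neither $\Delta$ nor $\mathfrak a(\sigma)$ vanishes, and let $\phi$ be a row $\phi_{\sigma,k}$ that is non-zero there. Then, for some $\chi$ and $e$, the system \eqref{S1}--\eqref{S3} with coefficients $\bD(\sigma,\phi)$ has a solution.
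\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Comparison with an old deformation}
\subsubsection{}
Replace $\J$ by a finite normal extension containing an eigenvalue of $\gamma$ on the generic fibre of $\HI^2(\J)$. Let $\psi:\Gamma\to\J^\times$ be the corresponding character, and let $\rho$ be the representation over $\J$. The relation $\rho(\sigma\tau\sigma^{-1})=\rho(\tau)^q$ shows that $\rho(\sigma)$ has eigenvalues $q\alpha_0$ and $\alpha_0$, the first occurring on $\ker(\rho(\tau)-1)$. As $\rb(\sigma)$ is not scalar, the rank one matrix $\rho(\sigma)-q\alpha_0$ has a unit entry, so this kernel is a direct summand. Hence $\rho(\tau)=1+xN$, where $N$ has a unit entry and $x$ is a non-zero non-unit.

Let $\eta$ be a minimal prime over $x$. Then $\J/\eta$ has dimension $n-1$ and is finite over $R_\Sigma$. So some finite extension domain of $\J/\eta$ is an algebra over one of the rings $\I$ of \S\ref{sec:old}. Via $\psi$ it is an $\I[[\Gamma]]$-algebra, and we let $\fP$ be the kernel of the structure map. This prime contains $\delta(\sigma)$ and satisfies (1).

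Now fix a point as in (2) and lift it to $\J/\eta$. Choose an irreducible curve in $\Spec\J[1/p]$ through the lift. We require that $x$ is not identically zero on it and that it meets the open set of Lemma \ref{lem:control}(1). Let $(\cA,\fm)$ be a local ring of its normalization over our point. After enlarging $\cO$, the residue field of the discrete valuation ring $\cA$ contains the values of the point. Put $A=\cA/x$, a finite-dimensional $\Q_p$-algebra. Lift $\phi$ to a form over $\cA$ with the same kernel as $N$, and rescale $x$ so that $N=N_\phi$.

\subsubsection{}
The ring $\I'$ is regular of characteristic zero and \'etale over $R_\Sigma$. So $R_\Sigma\to A$ extends to $\I'$ and lifts to a map $\I'\to\cA/x^2$. Let $\rho_0$ be the resulting representation. By \S\ref{ss:coord} we can change the lift by a derivation so that $\rho_0$ and $\rho$ have the same trace at $\Fr_w$ for $w\in P$. Their determinants agree, being of finite order. Thus
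\[
\rho\equiv(1+xc)\rho_0\pmod{x^2}
\]
for a cocycle $c$ with values in $\fg\otimes A$, and $c(\tau)=N_\phi$.

This cocycle is a coboundary on $G_w$ for $w\in P$, because $\Fr_w$ is regular semisimple. On $G_p$ it is cohomologous to a $\fg^+$-valued cocycle. At $\ell\in\Sigma\setminus\{p\}$ its class is unramified. Indeed, the Frobenius invariants of $\HH^1(I_\ell,\fg\otimes A)$ have the same dimension as the coinvariants $\HH^2(G_\ell,\fg\otimes A)=0$. So $c$ extends to a cocycle $(c,c_v,m_v)$ as in Lemma \ref{lem:rec}.

Consider a twist of $\rho$ over $\cA/x^2$ and the same twist of $\rho_0$, with $\fg$-stable local conditions at $p$ and $q$ that are direct summands. By Lemma \ref{lem:local}(2), the sequence $0\to A\xrightarrow{x}\cA/x^2\to A\to0$ gives exact sequences of complexes $C^q$ for both. Let $\partial$ and $\partial_0$ be the connecting maps. On cochains of a group, the two differentials differ by $x\,c\cup(-)$. Identify the local terms of the two complexes by $1+xm_v$. The formulas of \S\ref{sec:selmer} then give the same difference on cocycles of $C^q$, up to a coboundary. Therefore
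\begin{equation}\label{eq:bock}
\partial=\partial_0+c\cup(-).
\end{equation}

\subsection{The persistent class}
Put $\mathcal W=(\rho\otimes\psi)^*(1)$ over $\cA$, and $\mathcal W^+=\ker\phi=\mathcal W^{I_q}$. By Lemma \ref{lem:local}(1), $\mathcal W/\fm$ has no $G_p$-invariants. By Lemma \ref{lem:control} and duality, over the fraction field of $\cA$ there is a non-zero global class for $\mathcal W$ that is trivial at $p$ and unramified elsewhere. Scale it to a class
\[
\widetilde y\in\HH^1(G_{S\cup\{q\}},\mathcal W)
\]
that is non-zero modulo $\fm$. The groups $\HH^1(G_p,\mathcal W)$ and $\HH^1(I_\ell,\mathcal W)$ for $\ell\ne p,q$ are torsion-free. So $\widetilde y$ is trivial on $G_p$ and on these $I_\ell$. At $q$ we know that $\widetilde y(\tau)\in\mathcal W^+$.

We claim that $\widetilde y(\tau)\in x\mathcal W^+=(\tau-1)\mathcal W$. Modulo $x$, the element $\sigma-q$ kills $\widetilde y(\tau)$. This proves the claim if $\det(\sigma-1|\bT)$ is non-zero at our point. Otherwise some $\phi\mathbf h(\sigma)$ is a unit in $A$, because $\mathfrak a(\sigma)$ does not vanish. The class of $\mathbf h$ is unramified away from $p$ by Lemma \ref{lem:control}(2). Global reciprocity and \eqref{eq:inv} give $\langle\widetilde y(\tau),\mathbf h(\sigma)\rangle=0$ in $A$, and the claim follows.

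Hence there is $m\in\mathcal W$ such that $\widetilde y-dm$ is unramified and $\mathcal W^+$-valued on $G_q$. Put $b=\phi(m)$. We choose the local conditions at $q$ as follows.
\begin{itemize}
\item If $\sigma\neq1$ on $\mathcal W^+/\fm$, we can arrange that $\widetilde y=dm$ on $G_q$. We use the zero condition for $\mathcal W$ and the full condition for its dual, with $m'=0$.
\item Otherwise we use the full condition for $\mathcal W$ and the zero condition for its dual. On the dual, $\sigma$ has eigenvalues $q$ and $q^2$ modulo $\fm$. So each unramified cocycle of the dual modulo $x$ is of the form $dm'$ on $G_q$.
\end{itemize}
In both cases $\widetilde y$ and $m$ define a cocycle of $C^q$ over $\cA$. Moreover $N_\phi$ kills the last term of the formula in Lemma \ref{lem:rec}.

\subsection{The first order equations}
The reduction $y_A$ of $\widetilde y$ modulo $x$ is unramified at $q$. It is a cocycle of $C_c(\mathcal W/x)$ whose class is non-zero modulo $\fm$. By duality and Lemma \ref{lem:control}, $\psi$ is congruent modulo $\fm$ to a root $\chi$. So $X$ has a value $t\in\fm$ at $\psi$, defined modulo $x^2$ by means of $\I'\to\cA/x^2$. We lift it to $\cA$. If $\chi$ is self-dual it is constant, and we take the exact value.

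Put $u_r=\langle y_A,\xi_r\rangle\in A$. Then $t^{e_r}u_r=0$, and some $u_r$ is a unit. The $\xi_r$ generate $\HH^2(C(V_t\otimes A))$ by Lemma \ref{lem:control}. By duality we may change $\widetilde y$ by a coboundary, adjusting $m$ accordingly, so that $y_A=\sum_ru_ry_r|_{X=t}$. Applying $\phi$ to $y_A(\sigma)-(\sigma-1)m$ gives
\begin{equation}\label{eq:E1}
\sum_ru_r\,\phi y_r(\sigma)|_{X=t}=(\alpha_t-1)b\quad\text{in }A .
\end{equation}
Here $\alpha_t\equiv\alpha(1-\kappa(\sigma)t)\pmod{t^2}$ is the eigenvalue of $\sigma$ on $\mathcal W/\mathcal W^+$ over $A$. In the self-dual case $q\alpha^2=q$, so $\alpha=\pm1$.

Let $0\le j\le s$, and let $a\in\cA$ satisfy $at^{e_j}\in x\cA$. Then $ah_j|_{X=t}$ is a cocycle modulo $x$. By the Leibniz rule,
\[
\langle\partial_0y_A,ah_j\rangle=\langle y_A,\partial_0(ah_j)\rangle=(at^{e_j}/x)u_j ,
\]
which is read as $0$ for $j=0$. As $y_A$ lifts to $\widetilde y$, we have $\partial y_A=0$. Now \eqref{eq:bock} and Lemma \ref{lem:rec} give
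\begin{equation}\label{eq:E2}
\frac{at^{e_j}}{x}u_j+a\Big(\sum_ru_r\,\phi^2\Theta_{rj}(\sigma)-b\,\phi h_j(\sigma)\Big)\Big|_{X=t}=0\quad\text{in }A .
\end{equation}

Let $e\geq1$ be minimal with $t^e\in x\cA$, and put $\theta=t^e/x$. Then $u_r\in\fm$ for $e_r<e$. Hence $y=\sum_{e_r\ge e}u_ry_r\in\cY_e\otimes A$ is non-zero modulo $\fm$. Reducing \eqref{eq:E1} modulo $\fm$ gives \eqref{S1}. Reducing \eqref{eq:E2} with $a=1$ and $e_j\ge e$ gives \eqref{S2}.

\subsection{The second order equation}
It remains to prove \eqref{S3}. Assume that $e$ is degenerate and that $\theta$ is a unit.

\subsubsection{The case $e\ge2$}
We work modulo $t^2$, which divides $x$. We have $u_r\equiv0$ for $e_r\le e-2$, and $u_r=tu'_r$ for $e_r=e-1$. For the latter indices, \eqref{eq:E2} with $j=r$ and $a=t$ gives
\[
u'_r\equiv-\theta^{-1}\big(B(y,h_r)-b\phi(h_r)\big)\pmod\fm .
\]
By \eqref{eq:E1} we therefore have $\phi(y)+b\equiv\alpha b+tl\pmod{t^2}$. Modulo $\fm$, the element $l$ is a fixed linear form in $(y,b)$ with coefficients in $\I'[\theta^{\pm1},\bD']$.

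Combine the equations \eqref{eq:E2} for $a=1$ and $e_j\geq e$, using the coordinates of $\jmath y$ as coefficients. The result is
\[
\theta\beta_e(y,\jmath y)+B(y,\jmath y)-b\phi(y)+t\big(Q_e(y)+l'\big)\equiv0\pmod{t^2},
\]
where
\[
l'=\theta\beta_{e+1}(y,\jmath y)+\sum_{e_r=e-1}u'_rB(y_r,\jmath y)-b\,\phi'(\jmath y)
\]
and $\phi'(h_j)$ is the coefficient of $X$ in $\phi h_j(\sigma)$. The first term of the congruence is zero because $e$ is degenerate. By \eqref{eq:sd} and $\alpha^2=1$, the next two terms add up to
\[
-\tfrac12\big((\phi(y)+b)^2-b^2\big)\equiv-\alpha blt\pmod{t^2}.
\]
Dividing by $t$ gives \eqref{S3} with $\Psi_e=\alpha bl-l'$.

\subsubsection{The case $e=1$}
Now $t=\theta x\ne0$. Write $\mathcal V_X$ for the twist of $\rho\otimes\chi$ by $X$, and put
\[
\widehat{\mathcal V}=\mathcal V_X/(X^2-t^2),\qquad\widehat{\mathcal V}^+=(X+t)\widehat{\mathcal V}\simeq\mathcal V_t .
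\]
The quotient $\widehat{\mathcal V}/\widehat{\mathcal V}^+$ is $\mathcal V_{-t}=\mathcal W$. The coefficient of $X$ in $\det(v(X),v'(-X))$ defines a pairing on $\widehat{\mathcal V}$. It vanishes on $\widehat{\mathcal V}^+\times\widehat{\mathcal V}^+$ and induces the usual pairing of $\mathcal V_t$ with $\mathcal W$.

As $\sigma$ acts on $\mathcal W^+/\fm$ by $\pm q$, the cocycle $\widetilde y$ has the zero condition at $q$. Consider the exact sequence
\[
0\to C^q(\mathcal V_t,\mathcal V_t,\mathcal V_t)\to C^q(\widehat{\mathcal V},\widehat{\mathcal V}^+,\widehat{\mathcal V}^+)\to C^q(\mathcal W,0,0)\to0 .
\]
Evaluation at $X=t$ maps the middle complex to the left one, and on the left one it is multiplication by $2t$. So the connecting map is killed by $2t$.

Modulo $x$, the cocycle $\widehat y=\sum_ru_r\widehat y_r$, together with the constant lift of $m$, is a cocycle of the middle complex above $y_A^m$. Choose a cochain of the middle complex over $\cA$ that lifts both $\widehat y$ and $\widetilde y$. Its differential is $x\xi$ for a cocycle $\xi$ of the left complex. The class of $\xi$ is torsion, so $\langle\xi,\widetilde y\rangle=0$ in $\cA$. Modulo $x$ this says $\langle\partial\widehat y,\widehat y\rangle=0$. By \eqref{eq:bock},
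\[
\langle\partial_0\widehat y,\widehat y\rangle+\langle c\cup\widehat y,\widehat y\rangle=0 .
\]

To compute the first term, regard $t$ as an indeterminate and work over $\I'[t]/t^2$ with the local condition generated by $X+t$. Each $\widehat y_r$ lifts to a cochain with differential $t\zeta_r$, where $\zeta_r$ is defined over $\I'$. So the first term is $\theta\sum_{r,j}u_ru_j\langle\zeta_r,\widehat y_j\rangle$. By Lemma \ref{lem:rec}, the second term is $Q_1(y)$ plus a quadratic form in $(y,b)$ whose coefficients are fixed polynomials in $\alpha$, $\kappa(\sigma)$ and the coefficients of the $\phi\widehat y_r(\sigma)$. This gives \eqref{S3} and proves Proposition \ref{prop:cross}.\qed

\section{The vanishing of the $\lambda$-invariants}\label{sec:end}
\subsection{The system is overdetermined}
\begin{lem}\label{lem:poly}
After enlarging $\Delta$, there is for each $\chi$ and $e$ a polynomial $F_{\chi,e}\in\I'[\bD]$ with the following properties at every geometric point of $\Spec\I'$.
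\begin{enumerate}
\item It vanishes at $\bD(\sigma,\phi)$ if $\phi=0$, or if \eqref{S1}--\eqref{S3} has a solution.
\item If $\phi\ne0$, it does not vanish identically on the image of the group $U$ of Lemma \ref{lem:kummer}.
\end{enumerate}
\end{lem}
\begin{proof}
We argue over $K$. All schemes involved are of finite type, so the conclusions spread out. A factor $\phi(h_0)$ takes care of the case $\phi=0$.

Fix $\alpha$, and fix linear forms with $\phi\neq0$ on $\cY_e$. The points $[y:b]$ with $y\ne0$ that satisfy \eqref{S1} form an irreducible variety of dimension $s_e-1$, or the empty set. So the pairs $([y:b],\theta)$ depend on at most $s_e$ parameters.

Suppose that $\chi$ is not self-dual. For each pair, \eqref{S2} imposes $s_e+1$ independent conditions on $B$. So for every $\alpha$ the solvable locus is a constructible subset of $\cM$ that is not dense. Choose a non-zero polynomial on $\mathbb{A}^1\times\cM$ vanishing on the whole solvable locus, and divide it by its content in $K[\alpha]$. The quotient still vanishes on that locus, except over finitely many values of $\alpha$. Multiply it by a non-zero polynomial on $\cM$ that vanishes on the solvable loci for those values. The product is non-zero on $\cM$ for every $\alpha$, so (2) follows from Lemma \ref{lem:kummer}.

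Suppose that $\chi$ is self-dual. We treat $\alpha=1$ and $\alpha=-1$ separately and multiply the results. Subject to \eqref{eq:sd}, the form $B(y,-)$ on $\cH_e$ can be changed by any linear form killing $\jmath y$. So \eqref{S2} imposes at least $s_e$ independent conditions on $B$. By \eqref{eq:sd} and \eqref{S1},
\[
B(y,\jmath y)-b\phi(y)=-\tfrac12(\alpha^2-1)b^2=0,
\]
and hence \eqref{S2} forces $\theta\beta_e(y,\jmath y)=0$. The pairs with $\theta=0$ depend on at most $s_e-1$ parameters. If $e$ is not degenerate and the linear forms are generic, so do the pairs with $\beta_e(y,\jmath y)=0$. Indeed, a non-zero quadratic form vanishes on at most two hyperplanes. All these solutions therefore lie over the zero set of a non-zero polynomial on $\cM$.

There remain the solutions with $e$ degenerate and $\theta\ne0$. By the count above, the scheme of such solutions of \eqref{S1} and \eqref{S2} has finite generic fibre over $\cM$. Over a suitable dense open set $\{F'\neq0\}\subseteq\cM$ it is finite and free. We may also assume that some linear form in $y$ is invertible on it, and we normalize this form to be $1$. Take the norm of $Q_e(y)-\Psi_e$ and multiply it by a large power of $F'$. This polynomial vanishes wherever \eqref{S3} is solvable too. For fixed $\bD'$ with $F'\ne0$, it is a non-zero constant times a product of non-constant affine functions of $Q_e$. Lemma \ref{lem:kummer} gives (2) for each of our factors, and hence for their product, as $U$ is irreducible.
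\end{proof}

\subsection{Good Frobenius elements}
Multiply $F_{\chi,e}(\bD(\sigma,\phi_{\sigma,k}))$ by fixed powers of $\Delta$ and of $1+\epsilon(\sigma)$ to obtain continuous functions $F_{\chi,e,k}:G_S\to\I$. Define the ideal
\[
\mathfrak b(\sigma)=(\delta(\sigma))+\Delta\prod_{\chi,e}\big(F_{\chi,e,1}(\sigma),F_{\chi,e,2}(\sigma)\big)\subseteq\I .
\]
Call $\sigma$ \textbf{good} for $\I$ if $\I/\mathfrak b(\sigma)$ and $\I[[\Gamma]]/\mathfrak a(\sigma)$ both have dimension at most $n-2$.

\begin{lem}\label{lem:haar}
Let $r$ be a linear representation of a profinite group over a field, such that preimages of Zariski closed sets are closed. If $Z$ is Zariski closed and $r^{-1}(Z)$ has positive Haar measure, then $r^{-1}(Z)$ contains a coset of an open subgroup.
\end{lem}
\begin{proof}
We may take $Z$ minimal with this property. Distinct translates of $Z$ then have preimages of equal measure that meet in null sets. So there are finitely many translates, and the stabilizer of $Z$ is open.
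\end{proof}

\begin{prop}\label{prop:good}
The elements that are good for $\I$ form an open subset of $G_S$ of measure one.
\end{prop}
\begin{proof}
Suppose that an ideal of a local ring $(R,\fm_R)$ has quotient of dimension at most $n-2$. Adding $n-2$ elements of $\fm_R$, we obtain an ideal containing some $\fm_R^k$. By Nakayama's lemma this persists if the generators are changed by elements of $\fm_R^{k+1}$. Our generators are continuous in $\sigma$, so the good set is open.

Next let $\mathfrak q$ be a height one prime of $\I$. We claim that $\delta(\sigma)\notin\mathfrak q$ for almost all $\sigma$. If not, then by Lemma \ref{lem:haar} the function $\delta$ vanishes modulo $\mathfrak q$ on a coset of an open subgroup $G'$. The projective image of $T/\mathfrak q$ is not solvable, so it is either Zariski dense in $\mathrm{PGL}_2$ or finite.
\begin{itemize}
\item If it is dense, so is the image of the commutator subgroup of $G'$, on which $\epsilon=1$. Then $\tr^2/\det$ is constant on $\mathrm{PGL}_2$, which is absurd.
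\item If it is finite, then $(1+\epsilon)^2/\epsilon$ is constant modulo $\mathfrak q$ on an open set, so $p\in\mathfrak q$. All traces are then algebraic over $\mathbb{F}_p$, so $R_\Sigma$ has finite image in $\I/\mathfrak q$. This contradicts $\dim\I/\mathfrak q=n-1$.
\end{itemize}

Thus for almost all $\sigma$ we have $\kappa(\sigma)\ne0$, and $\delta(\sigma)$ lies in none of the finitely many height one primes containing $\Delta$. Fix such a $\sigma$. By Fubini's theorem it suffices to show that $\nu\sigma$ is good for almost all $\nu\in G_L$. Replacing $\sigma$ by $\nu\sigma$ does not change $\delta(\sigma)$, $\det(\sigma-1|\bT)$ or the $\phi_{\sigma,k}$.

There are finitely many height one primes of $\I$ containing $\delta(\sigma)$, and none contains $\Delta$. At each of them some $\phi_{\sigma,k}$ is non-zero. An open subgroup of $G_L$ is still dense in the connected group $U$. So by Lemmas \ref{lem:poly}(2) and \ref{lem:haar}, none of these primes contains $\mathfrak b(\nu\sigma)$ for almost all $\nu$.

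Since $\kappa(\sigma)\ne0$, Weierstrass preparation shows that $\I[[\Gamma]]/(\delta(\sigma),\det(\sigma-1|\bT))$ is finite over $\I/\delta(\sigma)$. So it has finitely many primes $\fP$ of dimension $n-1$, and none contains $\Delta$. The complex $C(G_S,\bT)$ is represented by free $\I[[\Gamma]]$-modules in degrees $1$ and $2$ whose ranks differ by one. After inverting $\Delta$, its $\HH^2$ is finite free over $\I'$, so it has projective dimension at most one. Then $\HH^1$ is a direct summand of rank one. Hence some $\mathbf h$ has non-zero class in the fibre at $\fP$. By \eqref{eq:sah} and irreducibility, $\mathbf h(G_L)$ spans the fibre of $\bT$. Therefore, for a suitable $k$, the function
\[
\nu\mapsto\phi_{\sigma,k}\mathbf h(\nu\sigma)=\phi_{\sigma,k}\mathbf h(\nu)+\phi_{\sigma,k}\mathbf h(\sigma)
\]
vanishes at $\fP$ at most on one coset of a subgroup of infinite index. So $\mathfrak a(\nu\sigma)\not\subseteq\fP$ for almost all $\nu$.
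\end{proof}

\subsection{Putting the two sides together}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $S'$ be the union of the sets $S$ for the finitely many old families. Let $\mathcal X\subseteq G_{S'}$ be the set of elements none of whose conjugates is good for all old families. By Proposition \ref{prop:good} it is closed and of measure zero, and it is stable under conjugation. Let $\mathcal E$ consist of $S'$ and the primes with Frobenius class in $\mathcal X$. The Chebotarev theorem, applied to the finite quotients of $G_{S'}$, shows that $\mathcal E$ has density zero.

Let $q\notin\mathcal E$ with $\rb(\Fr_q)$ not scalar, and choose a Frobenius element $\sigma$ at $q$ that is good for all old families. The module $\HI^2(\J)$ is finitely generated by Lemma \ref{lem:control}. Suppose that it is not torsion, and take $\I$ and $\fP$ from Proposition \ref{prop:cross}. As $\sigma$ is good, $\fP$ contains neither $\mathfrak a(\sigma)$ nor $\mathfrak b(\sigma)$. In particular $\Delta\notin\fP$, so $p\notin\fP$. Hence $\I[[\Gamma]]/\fP$ has a $\overline{\Q}_p$-point at which neither ideal vanishes.

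At this point at least one row $\phi_{\sigma,k}$ is non-zero. The pair $(\chi,e)$ in the proof of Proposition \ref{prop:cross} depends only on $\psi$, $t$ and the ideal $x\cA$. So one pair serves for both rows when both are non-zero. By Lemma \ref{lem:poly}(1), both $F_{\chi,e,1}(\sigma)$ and $F_{\chi,e,2}(\sigma)$ vanish at the point. Then $\mathfrak b(\sigma)$ vanishes there, a contradiction.
\end{proof}

\begin{rem}\label{rem:exist}
Suppose that $q\notin\mathcal E$ and that the eigenvalues of $\rb(\Fr_q)$ have ratio $q$. Then a $q$-new family exists, as one expects from Ribet's level raising theorem. Indeed, for a good $\sigma$ the non-unit $\delta(\sigma)$ vanishes at some $\overline{\Q}_p$-point of $\I'$. There $\HH^1(C(\fg,\fg^+))$ has dimension at most $n-1$, so $\HH^2(C(\fg,\fg^+))=0$ by the Euler characteristic formula. A non-zero Frobenius invariant of $\HH^1(I_q,\fg)$ therefore comes from a tangent vector of $R_{\Sigma\cup\{q\}}$. This ring is reduced, so some family through the point is ramified at $q$, and it is $q$-new. Examples are the primes $q\equiv1\pmod p$ outside $\mathcal E$ for which $\pm\rb(\Fr_q)$ is a non-trivial unipotent matrix. They have positive density by Assumption \ref{assu}.
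\end{rem}

\end{document}
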